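\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Dirac physical measures of generic diffeomorphisms]{Dirac physical measures of generic diffeomorphisms: a logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guarino, Guih\'eneuf and Santiago conjectured that no saddle of a $C^1$ generic diffeomorphism carries a physical measure. We prove this up to a logarithm, in every dimension and for saddles of any index: generically, the empirical measures of a set of positive volume cannot converge to a saddle at rate $o(1/\log n)$. Nothing is assumed about domination, the number of sinks or the density of the basin. We also show that, for a generic diffeomorphism and almost every point, each saddle in the $\omega$-limit set lies in a non-trivial connected component of that set. This gives the conjecture, whatever the rate, for orbits with totally disconnected limit set.
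\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic aim of smooth ergodic theory is to decide which invariant measures are seen by typical orbits. Let $f$ be a diffeomorphism of a closed manifold $M$ of dimension $d\ge2$, and let $m$ be the normalised Lebesgue measure. The \emph{empirical measures} of a point $x$ are
\[
\mu_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}.
\]
The \emph{basin} of an invariant probability $\mu$ is the set of points such that $\mu_n(x)\to\mu$, and $\mu$ is \emph{physical} if its basin has positive Lebesgue measure. The programme of Palis \cite{Pa} asks for a description of these measures for most systems.

By a \emph{saddle} we mean a hyperbolic periodic point $\sigma$ that is neither a sink nor a source, and we write $\delta_\sigma$ for the invariant probability on its orbit. Although the stable manifold of $\sigma$ has zero volume, $\delta_\sigma$ may be physical. The classical example is the figure-eight attractor. Other examples come from the wandering domains of Colli and Vargas \cite{CV}, whose construction was developed in \cite{KS,KNS,ST}. Guarino, Guih\'eneuf and Santiago \cite{GGS} gave an example with nowhere dense basin, and made the following conjecture.

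\begin{conj}[\cite{GGS}]\label{conj}
For a $C^1$ generic diffeomorphism, no saddle carries a physical measure.
\end{conj}

Santiago \cite{Sa} proved this when the basin is dense in $M$, and in \cite{GGS} it is proved when the basin is dense in some open set. The second proof uses density to show that the homoclinic class $H(\sigma)$ is Lyapunov stable. It then obtains a dominated splitting from \cite{Po} and concludes with the entropy inequality of \cite{CCE} (see also \cite{CYZ}). This approach says nothing about classes without domination. Such classes occur locally generically in dimension at least three, together with infinitely many sinks \cite{BD}.

We use a perturbation argument which needs no domination on the class. It controls how fast a typical orbit can approach a saddle, as measured by
\[
r_n(x)=\min_{0\le j\le n}d\big(f^j(x),\sigma\big).
\]
Our first main result says that the approach is at most polynomial.

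\begin{maintheorem}\label{thmA}
There is a residual set $\cR\subset\Diff^1(M)$ with the following property. Let $f\in\cR$ and let $\sigma$ be a saddle whose homoclinic class is not Lyapunov stable. Then for every $c>0$ there is $K$ such that
\[
m\big\{x;\ r_n(x)\le n^{-K}\big\}<c\qquad\text{for all large }n.
\]
\end{maintheorem}

Thus, outside a set of small measure, no sojourn near $\sigma$ before time $n$ lasts more than a constant times $\log n$. The next statement applies to every saddle.

\begin{maintheorem}\label{thmB}
Let $f\in\cR$, let $\sigma$ be any saddle of $f$ and let $U$ be a sufficiently small neighbourhood of its orbit. Then, for Lebesgue almost every $x$,
\[
\limsup_{n\to\infty}\ (\log n)\cdot\mu_n(x)(M\setminus U)>0 .
\]
\end{maintheorem}

Conjecture \ref{conj} is the same statement with the factor $\log n$ removed. For comparison, in the figure-eight attractor and in the example of \cite{GGS} the sojourn times grow geometrically, so that $\mu_n(x)(M\setminus U)=O(n^{-1}\log n)$. Theorem \ref{thmB} rules out, for generic systems, every mechanism with a polynomial rate, and also rates as slow as $(\log n)^{-1-\eps}$.

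Our third result makes no assumption on the rate.

\begin{maintheorem}\label{thmC}
For a $C^1$ generic diffeomorphism and Lebesgue almost every $x$, every saddle contained in $\omega(x)$ belongs to a connected component of $\omega(x)$ that is not reduced to a point. In particular, almost no point with totally disconnected $\omega$-limit set lies in the basin of a measure $\delta_\sigma$, with $\sigma$ a saddle.
\end{maintheorem}

We do not prove Conjecture \ref{conj} in full. The case left open is that of orbits which converge to $\delta_\sigma$ no faster than $1/\log n$ along a subsequence, and which accumulate on a non-trivial continuum through $\sigma$.

The idea of the proofs is to redirect each orbit the first time it comes very close to the stable manifold of $\sigma$. The obstacle is that an orbit may enter the support of a perturbation through its boundary layer. It is then displaced slightly, and we lose all information about its future. For Theorem \ref{thmA} we build a perturbation whose boundary layer is exponentially thin in the sojourn time, and we place this layer at random. For Theorem \ref{thmC} we place it in a gap of the limit set.

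Three ingredients are borrowed. The use of a continuity point of a semicontinuous quantity is standard; see \cite{AB} for a measure-theoretic instance. Spreading a displacement over many iterates, along the thinnest direction of a box, goes back to Pugh \cite{Pu}. Long passages near a hyperbolic periodic point are used to produce large effects by $C^1$ small perturbations in \cite{BCVW}.

\subsection{Organization of the paper}
Section \ref{s.generic} collects the generic properties we need and reduces Theorems \ref{thmA} and \ref{thmB} to a perturbation result, Proposition \ref{p.exclusion}. Section \ref{s.funnel} contains the local construction, and Section \ref{s.excl1} proves the proposition. Theorem \ref{thmC} is proved in Section \ref{s.excl2}.

\section{Generic diffeomorphisms: proof of Theorems \ref{thmA} and \ref{thmB}}\label{s.generic}

\subsection{Notations and definitions}
A \emph{trapping region} is an open set $V$ with $f(\overline V)\subset V$. We write $x\dashv y$ if for every $\eps>0$ there is an $\eps$-pseudo-orbit from $x$ to $y$. Let $\sigma$ be periodic. If $y\dashv\sigma$ fails then, for small $\eps$, the endpoints of the $\eps$-pseudo-orbits issued from $y$ form a trapping region which contains $f(y)$ and whose closure avoids the orbit of $\sigma$.

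A saddle $\sigma$ of period $\pi$ is \emph{simple} if the eigenvalues of $Df^\pi(\sigma)$ of maximal modulus consist of one simple real eigenvalue, or of one simple non-real conjugate pair. We denote by $W^{uu}(\sigma)$ the strong unstable manifold tangent to the corresponding line or plane. Its compact parts vary continuously with $f$.

\subsection{Tools for the proof}

\subsubsection{Generic results}
\begin{theorem}\label{t.generic}
A $C^1$ generic diffeomorphism $f$ satisfies the following.
\begin{enumerate}
\item Every periodic point is hyperbolic and every saddle is simple.
\item The homoclinic class of a saddle is its chain recurrence class. If $x\dashv y$, then every neighbourhood of $x$ has a forward iterate meeting any given neighbourhood of $y$.
\item If the homoclinic class of a saddle $\sigma$ is Lyapunov stable, then $\delta_\sigma$ is not physical.
\end{enumerate}
\end{theorem}

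Item (1) is the Kupka--Smale theorem together with a perturbation of the eigenvalues. Item (2) is due to Bonatti and Crovisier \cite{BC}. Item (3) is established in the proof of Theorem A of \cite{GGS}, where density of the basin serves only to obtain Lyapunov stability.

We also use Hayashi's connecting lemma \cite{Ha,WX}.

\begin{theorem}\label{t.hayashi}
Let $b$ be a non-periodic point of $f$ and $\cU$ a $C^1$ neighbourhood of $f$. There is $L$ such that every neighbourhood $U$ of $b$ contains a neighbourhood $U'$ of $b$ with the following property. Let $p,q$ lie outside $\Delta=\bigcup_{|i|\le L}f^i(U)$, and assume that the forward orbit of $p$ and the backward orbit of $q$ meet $U'$. Then there is $g\in\cU$, equal to $f$ outside $\Delta$, such that $q$ is in the forward $g$-orbit of $p$.
\end{theorem}

\begin{lemma}\label{l.hole}
Let $f$ be $C^1$ generic and $\sigma$ a saddle with $H(\sigma)$ not Lyapunov stable. Then $W^{uu}(\sigma)$ meets a trapping region whose closure avoids the orbit of $\sigma$.
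\end{lemma}

\begin{proof}
The conclusion is an open condition on the continuation of $\sigma$. There are countably many local continuations of simple saddles to consider, and we may assume that $f$ is not on the boundary of any of the corresponding open sets. It is therefore enough to obtain the conclusion after an arbitrarily small perturbation.

Take $b\in W^{uu}(\sigma)\setminus\{\sigma\}$. If $b\dashv\sigma$ fails, we are done. Otherwise $b\in H(\sigma)$. There is a point $y$ such that $\sigma\dashv y$ holds and $y\dashv\sigma$ fails, for otherwise $H(\sigma)$ would be a decreasing intersection of trapping regions, hence Lyapunov stable. Let $V\ni f(y)$ be a trapping region whose closure avoids the orbit of $\sigma$; then $\overline V$ avoids $H(\sigma)$. Since $b\dashv f(y)$, item (2) above gives points arbitrarily close to $b$ whose forward orbits enter $V$.

Apply Theorem \ref{t.hayashi} at $b$, with $q\in V$ and with $p\in W^{uu}(\sigma)$ a distant backward iterate of $b$. If $U$ is small, the perturbation is supported away from $\overline V$ and from the closure of the backward orbit of $p$. So $p$ remains in $W^{uu}(\sigma)$, and its new orbit enters $V$.
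\end{proof}

\subsubsection{Points avoiding an open set}
Given an open set $O$ and $n_0\ge0$, let
\[
S_g(O,n_0)=\{x;\ g^n(x)\notin O\text{ for all }n\ge n_0\}.
\]

\begin{lemma}\label{l.cont}
Fix $O$ and $n_0$, and write $S_g=S_g(O,n_0)$. For a $C^1$ generic $f$ and every $c>0$, there are an open set $W\subset M$ and a neighbourhood $\cU$ of $f$ such that
\[
S_g\subset W\quad\text{and}\quad m(W\setminus S_g)<c\qquad\text{for every }g\in\cU.
\]
\end{lemma}

\begin{proof}
The sets $S_g$ are compact. If $W\supset S_f$ is open then, by compactness, the points of $M\setminus W$ visit $O$ at a bounded time $n\ge n_0$, and $S_g\subset W$ for $g$ close to $f$. Hence $g\mapsto m(S_g)$ is upper semicontinuous, and its continuity points form a residual set. At such a point $f$, take $W\supset S_f$ with $m(W\setminus S_f)<c/2$, and $\cU$ so small that $S_g\subset W$ and $m(S_g)>m(S_f)-c/2$.
\end{proof}

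Let $\mathcal O$ be the family of finite unions of elements of a countable base of $M$. We define $\cR$ as a residual set on which Theorem \ref{t.generic} and Lemma \ref{l.hole} hold, and on which Lemma \ref{l.cont} holds for all $O\in\mathcal O$ and all $n_0$.

\subsubsection{A perturbative result}
The next proposition is the main step. It needs no genericity.

\begin{prop}\label{p.exclusion}
Let $\sigma$ be a simple saddle of $f\in\Diff^1(M)$, let $V$ be an open set meeting $W^{uu}(\sigma)\setminus\{\sigma\}$, and let $\cU$ be a $C^1$ neighbourhood of $f$. There are $K>0$ and, for large $n$, diffeomorphisms $g_n\in\cU$ such that
\[
m\Big(\{x;\ r_n(x)\le n^{-K}\}\cap S_{g_n}(V,0)\Big)\longrightarrow0,
\]
where $r_n$ is computed with $f$.
\end{prop}

\subsection{Proof of Theorem \ref{thmA}}
Let $V$ be given by Lemma \ref{l.hole}. Replacing it by an element of $\mathcal O$ lying between $f(\overline V)$ and $V$, we may assume $V\in\mathcal O$. Let $W$ and $\cU$ be given by Lemma \ref{l.cont} for $S_g=S_g(V,0)$ and the constant $c/2$. Let $K$ and $g_n$ be given by Proposition \ref{p.exclusion}, and put $E_n=\{r_n\le n^{-K}\}$.

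Under $f$, the points of $M\setminus W$ enter $V$ within a bounded time $J$, and from then on stay at a definite distance from $\sigma$. For large $n$, a point of $E_n\setminus W$ therefore comes $n^{-K}$-close to $\sigma$ before time $J$. So $m(E_n\setminus W)\to0$, and
\[
m(E_n)\le m(E_n\setminus W)+m(W\setminus S_{g_n})+m(E_n\cap S_{g_n})\le \frac c2+o(1).\qquad\qed
\]

\subsection{Proof of Theorem \ref{thmB}}
If $U$ is small, there are $C,a>0$ such that whenever $y,\dots,f^T(y)\in U$, the point $f^j(y)$ is within $Ce^{-a\min(j,T-j)}$ of the orbit of $\sigma$. Let $X$ be the set of points that spend time $o(n/\log n)$ outside $U$ before time $n$, and assume that $m(X)>0$.

Let $x\in X$. Before time $n$ its orbit makes $o(n/\log n)$ sojourns in $U$, and each of them contains a bounded number of points outside any given neighbourhood of the orbit of $\sigma$. Hence $\mu_n(x)\to\delta_\sigma$. By item (3) of Theorem \ref{t.generic}, $H(\sigma)$ is not Lyapunov stable.

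Moreover, the length of the longest of these sojourns, divided by $\log n$, tends to infinity. So for every $K$ we have $r_n(x)\le n^{-K}$ for all large $n$. Thus $\liminf_n m\{r_n\le n^{-K}\}\ge m(X)$ for every $K$, contradicting Theorem \ref{thmA}.\qed

\section{A funnel with a thin boundary}\label{s.funnel}

In this section $f,\sigma,V,\cU$ are as in Proposition \ref{p.exclusion}, and $\pi$ is the period of $\sigma$. We construct a sequence of small pushes which steers the orbits passing close to $\sigma$ towards a prescribed point of $W^{uu}(\sigma)$.

\subsection{The local model}
Take a $C^1$ chart at $\sigma$ in which the local stable and unstable manifolds are linear subspaces $E^s$ and $E^u$, and let $A=Df^\pi(\sigma)$. Write $E^u=E^1\oplus E^w$, where $E^1$ corresponds to the eigenvalues of maximal modulus $\lambda$, and $E^w$ to the other unstable eigenvalues, if any. We use the notation
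\[
y=(y_1,y_w,y_s),\qquad y_u=(y_1,y_w),\qquad y_2=(y_w,y_s).
\]
Choose a Euclidean norm for which the three subspaces are orthogonal, $\lambda^{-1}A|_{E^1}$ is an isometry, $A|_{E^s}$ and $A^{-1}|_{E^u}$ are contractions, and $\|A|_{E^w\oplus E^s}\|\le\mu$ for some $\mu\in(1,\lambda)$.

\subsubsection{Choice of parameters}
In Sections \ref{s.funnel} and \ref{s.excl1}, the letter $C$ denotes constants that depend only on $A$ and on fixed bump functions. We choose three small parameters, in this order:
\begin{itemize}
\item $\kappa$, small in terms of $A$;
\item $\delta$, so small that $f\circ h\in\cU$ whenever $h$ is supported near $\sigma$, satisfies $\|Dh-\Id\|\le C\delta$ in the chart, and is sufficiently $C^0$ close to the identity;
\item $\eps$, small compared with $\kappa\delta$.
\end{itemize}

Cut off the nonlinear part of $f^\pi$ in a small ball, and rescale the chart by a homothety. This gives a diffeomorphism $G$ of $\R^d$ that preserves $E^s$ and $E^u$, satisfies $\|DG-A\|\le\eps$, and equals $f^\pi$ on the ball $B_0$ of radius $10(1+\|A^{-1}\|)$ about $0$. We may assume that $B_0$ is disjoint from $f^i(B_0)$ for $0<i<\pi$. The invariance of $E^s$ and $E^u$ gives
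\begin{equation}\label{e.axes}
|G(y)_s-Ay_s|\le\eps|y_s|,\qquad |G(y)_u-Ay_u|\le\eps|y_u|.
\end{equation}
In particular $G$ contracts $|y_s|$ and expands $|y_u|$.

The cone $\mathcal C=\{|y_w|\le|y_1|\}$ is forward invariant under $G$. Fix $b\in W^{uu}(\sigma)\setminus\{\sigma\}$, with $|b|\le1$, whose backward $G$-orbit lies in $E^u\cap\mathcal C$ and whose forward $f$-orbit meets $V$. Note that $b_1\ne0$.

\subsubsection{Cones and graphs}
Let $\mathcal K=\{v;\ |v_2|\le C_0\eps|v_1|\}$ and $\lambda_\pm=\lambda(1\pm C_1\eps)$. Since $\mu<\lambda$, we can choose $C_0$ and then $C_1$ so that, for every linear map $L$ with $\|L-A\|\le\eps$ and every $v\in\mathcal K$,
\begin{equation}\label{e.cone}
\|L\|\le\lambda_+,\qquad L^{T}v\in\mathcal K,\qquad |L^Tv|\ge\lambda_-|v|,\qquad |L^{-1}v|\le|v|/\lambda_- .
\end{equation}

Let $N$ be a large integer and $k=\lfloor\kappa N\rfloor$. By the graph transform and \eqref{e.cone}, for $0\le j\le N$ the set $G^{-(N-j)}\{y_1=b_1\}$ is the graph $y_1=\psi_j(y_2)$ of a $C^1$ map with $\|D\psi_j\|\le C_0\eps$. Put
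\[
w_j(y)=y_1-\psi_j(y_2).
\]
Comparing $y$ with the point of the graph having the same coordinate $y_2$, we get $|w_{j+1}(Gy)-Aw_j(y)|\le C\eps|w_j(y)|$. Enlarging $C_1$, we obtain
\begin{equation}\label{e.w}
\lambda_-|w_j(y)|\le|w_{j+1}(Gy)|\le\lambda_+|w_j(y)|.
\end{equation}

\subsection{Statement}
\begin{prop}\label{p.funnel}
For large $N$ and every $t\in[1,2]$, there are sets $Q_j\subset P_j\subset\R^d$ for $0\le j\le2k$, and $C^1$ vector fields $X_j$ for $0\le j<2k$, such that:
\begin{enumerate}
\item[(a)] $\supp X_j\subset P_j$, $\|DX_j\|\le C\delta$ and $|X_j|\le\lambda^{-N}e^{C\kappa N}$;
\item[(b)] $G^{-1}(P_{j+1})\subset P_j$, and $G(y+X_j(y))\in Q_{j+1}$ for every $y\in Q_j$;
\item[(c)] $P_0$ contains $\{|y_u|\le\lambda_+^{-N}\}$;
\item[(d)] $G^{N-2k}(y)_1\to b_1$ as $N\to\infty$, uniformly in $t$ and in $y\in Q_{2k}$;
\item[(e)] for every $y$, the set of $t$ such that $y\in P_0\setminus Q_0$ has length at most $(1+\delta/2)^{-k}$.
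\end{enumerate}
\end{prop}

By (b), an orbit can meet the supports only after passing through $P_0$. By (e), a point of $P_0$ is very unlikely to miss $Q_0$. The first $k$ pushes move points away from the boundary, and the last $k$ move them towards the graphs of the $\psi_j$.

Set $R=100\lambda_-^{-(N-k)}$ and $\ell_k=c_1R$, where $c_1\in(0,1/100)$ is a small constant depending only on $A$ and the bump functions. For $0\le j\le k$ let
\[
\ell_j=\ell_k\big(\lambda(1+\delta)\big)^{j-k}.
\]

\subsection{A family of smooth domains}
Since $G$ is only $C^1$, the preimages of a smooth domain may be badly wrinkled at small scales. We avoid this by smoothing at each step, at the scale $\ell_j$ at which we are going to push.

For $0\le j<k$, let $G_j$ be the convolution of $G$ with an even smooth kernel supported in the ball of radius $\ell_j$. It is a diffeomorphism, and
\begin{equation}\label{e.moll}
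|G_j-G|\le\eps\ell_j,\qquad\|DG_j-A\|\le\eps,\qquad\|D^2G_j\|\le C\eps/\ell_j.
\end{equation}
Let $\tilde\psi$ be the analogous smoothing of $\psi_k$ at scale $R$. Then $|\tilde\psi-\psi_k|\le C\eps R$, $\|D\tilde\psi\|\le C_0\eps$ and $\|D^2\tilde\psi\|\le C\eps/R$. Define
\[
\varphi_k(y)=|y_1-\tilde\psi(y_2)|,\qquad\varphi_j=\varphi_{j+1}\circ G_j,
\]
\[
D_j=\{\varphi_j<tR\},\qquad d_j(y)=\dist(y,\R^d\setminus D_j).
\]
The functions $\varphi_j$ do not depend on $t$. They are smooth where positive, and there $\nabla\varphi_j\in\mathcal K\setminus\{0\}$ by \eqref{e.cone}. Their Lipschitz constants satisfy
\begin{equation}\label{e.lip}
\ell_j\operatorname{Lip}(\varphi_j)\le2\ell_j\lambda_+^{k-j}\le2\ell_k(1+\delta/2)^{j-k}.
\end{equation}

\begin{lemma}\label{l.dist}
For $0\le j<k$ the following holds.
\begin{enumerate}
\item $\lambda_-d_j(y)\le d_{j+1}(G_jy)\le\lambda_+d_j(y)$ for every $y$.
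\item On $\{0<d_j<5\ell_j\}$ the function $d_j$ is smooth and $\|D^2d_j\|\le C/\ell_j$. There, $d_j(y+s\nabla d_j(y))=d_j(y)+s$ for $0\le s\le\ell_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (1) holds because $G_j$ is $\lambda_+$-Lipschitz and maps $D_j$ onto $D_{j+1}$. For the lower bound, take $y\in D_j$ and let $G_j(z)$ be a point of $\partial D_{j+1}$ nearest to $G_j(y)$. The vector $v=G_j(z)-G_j(y)$ is normal to $\partial D_{j+1}$, so it lies in $\mathcal K$. We have $v=L(z-y)$, where $L$ is an average of $DG_j$. Hence $d_j(y)\le|z-y|\le|v|/\lambda_-$ by \eqref{e.cone}.

For (2), let $\nu_j$ be the supremum of $\ell_j\|D^2\varphi_j\|/|\nabla\varphi_j|$ over $\{\varphi_j>R/2\}$. Then $\nu_k\le Cc_1\le1/100$, by the choice of $c_1$. The chain rule, \eqref{e.cone} and \eqref{e.moll} give
\[
\nu_j\le\frac{\lambda_+^2}{\lambda_-\,\lambda(1+\delta)}\,\nu_{j+1}+C\eps\le(1-\delta/2)\nu_{j+1}+C\eps.
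\]
As $\eps$ is small compared with $\delta$, we get $\nu_j\le1/100$ for all $j$.

Let $z\in\partial D_j$. By \eqref{e.lip}, $\varphi_j>R/2$ on the ball $B(z,20\ell_j)$. On this ball we then have $|\nabla\varphi_j|\le2|\nabla\varphi_j(z)|$. If $z'\in\partial D_j$ lies in the ball and $n(z)$ is the unit normal at $z$, Taylor's formula gives
\[
|\langle n(z),z'-z\rangle|\le\frac{|z'-z|^2}{100\,\ell_j}.
\]
So the two open balls of radius $10\ell_j$ tangent to $\partial D_j$ at $z$ do not meet $\partial D_j$. Consequently $\partial D_j$ has a tubular neighbourhood of radius $10\ell_j$, and its principal curvatures are at most $1/(10\ell_j)$. This implies (2).
\end{proof}

\subsection{Proof of Proposition \ref{p.funnel}}

\subsubsection{The push away from the boundary}
Fix a smooth function $\gamma:\R\to[0,1]$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. For $0\le j<k$ let
\[
P_j=\{d_j\ge\ell_j/2\},\qquad Q_j=\{d_j\ge\ell_j\},\qquad X_j=3\delta\ell_j\,\gamma(d_j/\ell_j)\,\nabla d_j .
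\]
By Lemma \ref{l.dist}, $\|DX_j\|\le C\delta$. If $y\in Q_j$, then $d_j(y+X_j(y))\ge(1+3\delta)\ell_j$, and so
\begin{equation}\label{e.core}
d_{j+1}\big(G(y+X_j(y))\big)\ge\lambda_-(1+3\delta)\ell_j-\eps\ell_j\ge\ell_{j+1}.
\end{equation}
In the other direction,
\begin{equation}\label{e.side}
d_{j+1}(Gy)\ge\frac{\ell_{j+1}}2\quad\Longrightarrow\quad d_j(y)\ge\frac{\ell_{j+1}/2-\eps\ell_j}{\lambda_+}\ge\frac{\ell_j}2.
\end{equation}
This proves (b) for $j<k-1$.

\subsubsection{The push towards the graph}
For $k\le j\le2k$ let $\Lambda_j=(\lambda(1-\delta/2))^{j-k}$ and
\[
P_j=\big\{|w_j|\le\Lambda_j(tR-0.6\,\ell_k)\big\},\qquad Q_j=\big\{|w_j|\le\Lambda_j(tR-0.9\,\ell_k)\big\}.
\]
On $D_k$ we have $(tR-\varphi_k)/(1+C\eps)\le d_k\le tR-\varphi_k$. Also $\big|\varphi_k-|w_k|\big|\le C\eps R$ everywhere. Hence
\[
\{d_k\ge\ell_k\}\subset Q_k\subset P_k\subset\{d_k\ge\ell_k/2\},
\]
and \eqref{e.core} and \eqref{e.side} give (b) for $j=k-1$.

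Fix a smooth function $\beta:\R\to[0,1]$, equal to $1$ on $(-\infty,-0.9]$ and to $0$ on $[-0.6,\infty)$. For $k\le j<2k$ define the $E^1$-valued field
\[
X_j=-\delta\,\beta\Big(\frac{|w_j|/\Lambda_j-tR}{\ell_k}\Big)\,w_j .
\]
It is supported in $P_j$, and $\|DX_j\|\le C\delta$ because $R/\ell_k$ is a constant. On $Q_j$, the map $y\mapsto y+X_j(y)$ multiplies $w_j$ by $1-\delta$. Since
\[
(1-\delta)\lambda_+\le\lambda(1-\delta/2)\le\lambda_-,
\]
property (b) for $j\ge k$ follows from \eqref{e.w}.

\subsubsection{The remaining properties}
All the fields are bounded by $R\lambda^k\le\lambda^{-N}e^{C\kappa N}$, which completes (a).

If $|y_u|\le\lambda_+^{-N}$, then $|w_N(G^Ny)|\le2$. By \eqref{e.w}, $|w_k(G^ky)|\le R/50$. So $G^k(y)\in P_k$, and $y\in P_0$ by (b). This is (c).

If $y\in Q_{2k}$, then by \eqref{e.w}
\[
|G^{N-2k}(y)_1-b_1|\le2R\Lambda_{2k}\lambda_+^{N-2k}\le200\,(1-\delta/2)^k(\lambda_+/\lambda_-)^N.
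\]
This tends to zero, because $\eps$ is small compared with $\kappa\delta$. So (d) holds.

Finally, if $y\in P_0\setminus Q_0$, then $0<d_0(y)<\ell_0$. By \eqref{e.lip},
\[
0<tR-\varphi_0(y)\le R(1+\delta/2)^{-k}.
\]
As $\varphi_0$ does not depend on $t$, this gives (e).\qed

\section{Orbit exclusion I: proof of Proposition \ref{p.exclusion}}\label{s.excl1}

We keep the notation of the previous section. We first localize the fields $X_j$ in disjoint boxes. We then choose the parameters so that most orbits avoid the boundary layers up to time $n$.

\subsection{Definition of the perturbation}
Let $\tau=(\lambda\mu)^{-N/2}$ and $\eta=\tau e^{-\kappa N}$. Since $\mu<\lambda$ and $\kappa,\eps$ are small, as $N\to\infty$ we have
\begin{equation}\label{e.scales}
\frac{\lambda^{-N}e^{C\kappa N}}\eta\to0,\qquad\frac{\lambda_+^{-N}}\tau\to0,\qquad\tau\lambda_+^{2k}\to0,\qquad\tau(\mu+2\eps)^N\to0.
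\end{equation}
Given $a,a'\in[1,2]$, consider
\[
Z=\big\{y;\ |y_s|<a<|G^{-1}(y)_s|,\ |y_u|<a'\tau\big\},\qquad Z'=\{y;\ B(y,2\eta)\subset Z\}.
\]
The sets $G^j(Z)$, $j\ge0$, are pairwise disjoint, since $G$ contracts $|y_s|$. For $j\le2k$ they are contained in $B_0$.

Take a smooth function $\chi$ with values in $[0,1]$, compactly supported in $Z$, such that $\|D\chi\|\le C/\eta$ and $\chi(y)=1$ whenever $B(y,\eta)\subset Z$. Define
\[
h=\Id+\sum_{j=0}^{2k-1}(\chi\circ G^{-j})\,X_j,\qquad g=f\circ h.
\]
The terms of the sum have disjoint supports. By (a) and \eqref{e.scales},
\[
\|Dh-\Id\|\le C\delta+\lambda^{-N}e^{C\kappa N}/\eta=C\delta+o(1),
\]
and $h$ tends uniformly to the identity. So, for large $N$ and all parameters $(a,a',t)\in[1,2]^3$, the map $g$ belongs to $\cU$. By (a) and (b),
\begin{equation}\label{e.supp}
\supp h\subset\bigcup_{0\le j<2k}G^j(Z\cap P_0).
\end{equation}

\subsection{Dynamics inside the funnel}
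\begin{lemma}\label{l.inside}
For large $N$ and all parameters, the forward $g$-orbit of every point of $Z'\cap Q_0$ meets $V$.
\end{lemma}

\begin{proof}
Let $y\in Z'\cap Q_0$ and $y^j=(G\circ h)^j(y)$. Each push has size at most $\lambda^{-N}e^{C\kappa N}$. So for $j\le2k$, by \eqref{e.scales},
\[
|G^{-j}(y^j)-y|\le\lambda^{-N}e^{C\kappa N}<\eta .
\]
Therefore $y^j\in G^j(Z)$ and $\chi(G^{-j}y^j)=1$, which gives $h(y^j)=y^j+X_j(y^j)$ for $j<2k$. By (b), $y^{2k}\in Q_{2k}$.

Put $z=G^{-2k}(y^{2k})\in Z$ and $z^j=G^j(z)$. Since the iterates of $Z$ are disjoint, $y^j=z^j$ for $2k\le j\le N$. By (d), $z^N_1\to b_1$. We claim that $z^N\to b$, uniformly in $y$ and in the parameters.

Suppose that $z^j\notin\mathcal C$ for some $j\le N$. Then no earlier iterate lies in $\mathcal C$, and \eqref{e.axes} gives
\[
|z^j_u|\le2|z^j_w|\le4\tau(\mu+2\eps)^N,
\]
which tends to zero. On the other hand, for any fixed $J$ and large $N$, we have $|z_u^{N-J}|\ge\lambda_+^{-J}|b_1|/2$. So $z^{N-J}\in\mathcal C$ for large $N$. In particular $|z^N_u|\le3$. Also $z^N_s\to0$.

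Thus any limit $b'$ of points $z^N$ lies in $E^u$, satisfies $b'_1=b_1$, and has its backward orbit in $\mathcal C$. The backward iterates of $b$ and of $b'$ are then $O((\lambda-2\eps)^{-j})$. If $b'\ne b$, the vector $b'-b$ lies outside $\mathcal C$. As $\|DG-A\|\le\eps$, so do all the differences $G^{-j}(b')-G^{-j}(b)$, and their norms are at least a constant times $(\mu+2\eps)^{-j}$. This contradicts $\mu+2\eps<\lambda-2\eps$, and proves the claim.

Since $|z^j_u|\le|z^N_u|\le3$ and $|z^j_s|\le2$ for $j\le N$, the points $y^0,\dots,y^N$ lie in $B_0$. Hence $y^N=g^{\pi N}(y)$. Some fixed $f$-iterate of $b$ lies in $V$, and $g\to f$ uniformly. So the same $g$-iterate of $y^N$ lies in $V$.
\end{proof}

\subsection{The first entry}
Let $N=\lceil K_1\log n\rceil$, where $K_1$ is so large that
\begin{equation}\label{e.choice}
\theta_n:=(n+1)\big(e^{-\kappa N}+(1+\delta/2)^{-k}\big)\longrightarrow0.
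\end{equation}
Let $K=K_1\log\lambda_++1$. For large $n$, the ball of radius $n^{-K}$ about $\sigma$ in $M$ is contained in $\{|y|\le\lambda_+^{-N}\}$. Consider also
\[
\mathcal T=\bigcup_{|i|<\pi}f^i\big\{y;\ |y_s|\le2,\ |y_u|\le2\tau\lambda_+^{2k}\big\}.
\]
This set contains $f^l(Z)$ for $0\le l\le2k\pi$, and $m(\mathcal T)\to0$ by \eqref{e.scales}.

Choose $(a,a',t)$ uniformly at random in $[1,2]^3$. Call the parameter \emph{good for $x$} if none of the points $x,\dots,f^n(x)$ belongs to
\[
(Z\setminus Z')\cup(P_0\setminus Q_0)\cup\{|y_s|=a\}.
\]
Here we only consider points in the ball $B_0$. A given point belongs to $Z\setminus Z'$ only if one of the three quantities defining $Z$ is within $C\eta$ of its threshold. This has probability at most $C\eta/\tau=Ce^{-\kappa N}$. Together with (e), this shows that for every $x$ the parameter is good with probability at least $1-C\theta_n$.

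\begin{lemma}\label{l.entry}
Let $n$ be large. If $x\notin\mathcal T$, $r_n(x)\le n^{-K}$ and the parameter is good for $x$, then the forward $g$-orbit of $x$ meets $V$.
\end{lemma}

\begin{proof}
Some iterate $f^i(x)$, with $i\le n$, has norm at most $\lambda_+^{-N}$. Starting from it, go backwards by steps of $f^{-\pi}=G^{-1}$ for as long as $|y_s|\le a$. The norm $|y_u|$ decreases along the way. Since $x\notin\mathcal T$, the process stops before reaching a time smaller than $\pi$. It stops at a point with
\[
|y_s|<a<|G^{-1}(y)_s|\qquad\text{and}\qquad|y_u|\le\lambda_+^{-N}.
\]
By (c) and \eqref{e.scales}, this point lies in $Z\cap P_0$. So the first time $i_0\ge0$ at which the $f$-orbit of $x$ meets $Z\cap P_0$ satisfies $i_0\le n$.

Suppose that $f^i(x)\in\supp h$ for some $0\le i<i_0$. By \eqref{e.supp}, $f^{i-j\pi}(x)\in Z\cap P_0$ for some $0\le j<2k$. If $i-j\pi\ge0$, this contradicts the choice of $i_0$. If $i-j\pi<0$, it contradicts $x\notin\mathcal T$.

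Hence $g^{i_0}(x)=f^{i_0}(x)$. As the parameter is good, this point lies in $Z'\cap Q_0$, and Lemma \ref{l.inside} applies.
\end{proof}

By Fubini's theorem, there is a parameter that is good for all $x$ outside a set of measure $C\theta_n$. Let $g_n$ be the corresponding diffeomorphism. By Lemma \ref{l.entry},
\[
m\big(\{r_n\le n^{-K}\}\cap S_{g_n}(V,0)\big)\le m(\mathcal T)+C\theta_n\longrightarrow0.
\]
This proves Proposition \ref{p.exclusion}.\qed

\section{Orbit exclusion II: proof of Theorem \ref{thmC}}\label{s.excl2}

If $\{\sigma\}$ is a connected component of $\omega(x)$, then $\sigma$ has arbitrarily small neighbourhoods whose boundary misses $\omega(x)$. We use these to hide the boundary layer of the perturbation.

\subsection{Reduction}
Consider the following data:
\begin{itemize}
\item an open set $\cU\subset\Diff^1(M)$, taken from a countable base, with a continuous family of saddles $\sigma_g$ of period $\pi$;
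\item a set $B$, the closure of an element of $\mathcal O$, such that $\sigma_g\in\operatorname{int}B$ and $\bigcap_{j\in\Z}g^{j\pi}(B)=\{\sigma_g\}$ for all $g\in\cU$;
\item a set $O\in\mathcal O$ containing $\partial B$, an integer $n_0\ge0$ and a rational $c>0$.
\end{itemize}
There are countably many such data. Write $S_g=S_g(O,n_0)$ and
\[
Y_g=\{x\in S_g;\ \sigma_g\in\omega_g(x)\}.
\]
If $\sigma$ is a saddle of $f$ and $\{\sigma\}$ is a component of $\omega(x)$, then $x\in Y_f$ for some data with $f\in\cU$. So Theorem \ref{thmC} follows from the next proposition.

\begin{prop}\label{p.nowhere}
The set $\mathcal B=\{g\in\cU;\ m(Y_g)>c\}$ is nowhere dense.
\end{prop}

Assume by contradiction that $\mathcal B$ is dense in a non-empty open set $\cU_1\subset\cU$. By Lemma \ref{l.cont}, we may shrink $\cU_1$ so that, for some fixed set $W$,
\begin{equation}\label{e.W}
S_g\subset W\quad\text{and}\quad m(W\setminus S_g)<c/4\qquad\text{for all }g\in\cU_1.
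\end{equation}

\subsection{Description of the perturbation}
Choose $g_0\in\cU_1$ such that, in a chart at $\sigma_{g_0}$, the map $g_0^\pi$ is a linear map $A$ diagonalizable over $\mathbb C$. Let $B'=\bigcap_{|j|\le l}g_0^{j\pi}(B)$. For large $l$, the set $B'\cup A^{-1}B'$ lies in a ball where $g_0^\pi=A$, and which is disjoint from its first $\pi-1$ images.

The boundary $\partial B'$ is contained in $\bigcup_{|j|\le l}g_0^{j\pi}(\partial B)$. So there is a small $r>0$ such that, for every $g$ sufficiently $C^0$ close to $g_0$,
\begin{equation}\label{e.gap}
x\in S_g\ \text{ and }\ n\ge n_1:=n_0+l\pi\quad\Longrightarrow\quad\dist(g^n(x),\partial B')\ge3r.
\end{equation}

Let $\lambda$ be the spectral radius of $A$. Let $v$ be a real vector with $|v|>\operatorname{diam}B'$, in the sum of the eigenspaces of modulus $\lambda$. For $j\ge0$ we have $\|A^j\|\le C\lambda^j$ and $|A^{-j}v|\le C\lambda^{-j}$, where $C$ now depends on the objects fixed so far.

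Take smooth functions $\phi,\psi:\R^d\to[0,1]$, supported in $\operatorname{int}B'$ and in $\R^d\setminus B'$ respectively, each equal to $1$ at the points of that set at distance at least $r$ from $\partial B'$. For integers $k<T$ define
\[
\Phi(y)=\psi(A^{-1}y)\prod_{j=0}^T\phi(A^jy),\qquad X=\Phi\cdot A^{-T}v,\qquad X_i=A^i_*X\quad(0\le i<k).
\]
The sets $A^i(\supp\Phi)$, $0\le i\le T$, are pairwise disjoint. Let $\Sigma$ be the union of the first $k$ of them. We have
\[
\|DX_i\|\le C\lambda^{i-T}\big(C_k+C\lambda^{T-i}\big),
\]
with $C_k$ independent of $T$. For $T$ large compared with $k$, this is bounded by a constant independent of $k$ and $T$.

For $s\in[0,4]$, let $h_s$ be the time $s/k$ map of $\sum_iX_i$. Choose $k$ large, and then $T$ large. Then $g_0\circ h_s\in\cU_1$ for all $s$, and $h_s$ is as $C^0$ close to the identity as we wish. As $T\to\infty$, the set $\Sigma$ shrinks to a subset of the stable subspace. So we may also assume that the points whose $g_0$-orbit meets a neighbourhood of $\Sigma$ before time $n_2=n_1+(k+1)\pi$ have measure less than $c/2$.

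If $X^s$ denotes the flow of $X$, then
\begin{equation}\label{e.flow}
(A\circ h_s)^j(y)=A^jX^s(y)\qquad\text{for }y\in\supp\Phi\text{ and }k\le j\le T.
\end{equation}
Let $Z\subset\{\Phi=1\}$ be the set of points $y$ such that $A^{-1}y\notin B'$, $A^jy\in B'$ for $0\le j\le T$, and all these iterates are at distance at least $2r$ from $\partial B'$.

\begin{lemma}\label{l.push}
Let $T$ be large and $y\in Z$. For all $s\in[0,4]$ outside a set of length at most $1$, there is $j\in[k,T]$ such that $(A\circ h_s)^j(y)$ is within distance $r$ of $\partial B'$.
\end{lemma}

\begin{proof}
We have $X^s(y)=y+u(s)A^{-T}v$, with $u'(s)=\Phi(X^s(y))$. Since $A^TX^s(y)$ stays in $B'$, we have $u(s)<1$. So $\Phi(X^s(y))=1$ only on a set of length at most $1$.

For any other $s$, some factor of $\Phi$ is smaller than $1$ at $X^s(y)$. For $-1\le j<k$ and large $T$ we have $|A^{j-T}v|<r$, so the factors with these indices are still equal to $1$. Hence $\phi(A^jX^s(y))<1$ for some $j\in[k,T]$, and we conclude by \eqref{e.flow}.
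\end{proof}

\subsection{Proof of Proposition \ref{p.nowhere}}
Now that $k$ and $T$ are fixed, choose $g_1\in\mathcal B$ very close to $g_0$, and put $\hat g_s=g_1\circ h_s\in\cU_1$. Remove from $Y_{g_1}$ the stable manifold of the orbit of $\sigma_{g_1}$, which has measure zero, and the points whose $g_1$-orbit meets $\Sigma$ before time $n_2$. The remaining set $Y'$ has measure at least $c/2$.

Let $x\in Y'$. Under $g_1^\pi$, its orbit has arbitrarily long and arbitrarily late sojourns in $B'$, and none of them is infinite. By \eqref{e.gap} and the closeness of $g_1$ to $g_0$, the first point of a late sojourn of length greater than $T$ belongs to $Z$. So the $g_1$-orbit of $x$ meets $\Sigma$. Let $n\ge n_2$ be the first time it does, say $g_1^n(x)\in A^i(\supp\Phi)$ with $i<k$.

The point $y=g_1^{n-i\pi}(x)$ is very close to $\supp\Phi$. By \eqref{e.gap}, its iterates of orders $-1,\dots,T$ under $g_1^\pi$ are at distance at least $3r$ from $\partial B'$. They therefore lie on the same side of $\partial B'$ as the corresponding $A$-iterates of a nearby point of $\supp\Phi$. It follows that $y\in Z\subset\Sigma$, and so $i=0$.

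Thus $\hat g_s^n(x)=g_1^n(x)\in Z$. By Lemma \ref{l.push}, for $s$ in a subset of $[0,4]$ of length at least $3$, the $\hat g_s$-orbit of $x$ comes within distance $2r$ of $\partial B'$ after time $n$. For these $s$ we have $x\notin S_{\hat g_s}$, by \eqref{e.gap}. By Fubini's theorem there is $s$ such that
\[
m(Y'\setminus S_{\hat g_s})\ge\frac34\,m(Y')\ge\frac{3c}8.
\]
Since $Y'\subset S_{g_1}\subset W$, this contradicts \eqref{e.W}. The proof of Proposition \ref{p.nowhere}, and hence of Theorem \ref{thmC}, is complete.\qed

\end{document}
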